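# Sequential Search for Many Targets with Size-Dependent Measurement Noise: The Rate–Reliability Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent must locate $k$ targets among $M$ bins by asking whether chosen sets contain a target. Larger sets give noisier answers. For one target, the optimal trade-off between rate and reliability is Burnashev's straight line at the smallest noise level, and connected queries attain it.

This paper determines the minimum expected search time, up to a factor $1+o(1)$, whenever $k\to\infty$, $k=o(M)$ and the error probability vanishes. The answer is a single-letter linear program with four constraints, and it depends on the whole noise profile. If the noise strictly increases with size, the single-target line is unattainable at every rate below capacity. Connected queries have zero reliability, as do unions of $o(k)$ intervals. The optimum is attained by a strategy that patrols apparently empty regions while it is still locating the targets. The zero-rate reliability is also determined for every fixed $k$.

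## I. Introduction

We study the search for several targets when each measurement reports, with noise, whether a chosen region contains at least one of them. The noise grows with the size of the region, as it does when a beam is widened or a pool of samples is diluted.

With one target, this dependence is asymptotically harmless. The agent soon confines the target to a small region, and it confirms a final guess by querying a single bin.

With many targets, confirmation is harder. A guess may be wrong in only one of its $k$ entries, and the missed target may be anywhere. Checking the entries one by one is slow, and checking their complement is noisy. We determine the exact cost of this conflict.

### A. Literature Review

Noisy search for one target is closely tied to coding with feedback [2]. Burnashev [3] showed that the optimal variable-length error exponent is $C_1(1-R/C)$. Yamamoto and Itoh [4] attained it by alternating communication and confirmation, and Berlin et al. [5] gave a converse with the same two phases. Yavas [6] recently determined the second-order term.

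Size-dependent noise was studied by Naghshvar and Javidi [7]. Kaspi, Shayevitz and Javidi [8] showed that adaptive search attains Burnashev's line for the smallest noise level. Chiu and Javidi [1] attained the same line with connected queries and low complexity, and raised the extension to several targets as an open direction. For several targets, the targeting rate is studied in [9] and non-adaptive resolution in [10].

With constant noise, our problem is noisy adaptive group testing. Work on that problem [11]–[15] concentrates on the number of tests needed for vanishing error probability. To our knowledge, the rate–reliability region for a growing number of targets has not been determined.

### B. Our Contributions

1. Theorem 1 gives the optimal expected search time for all $k\to\infty$ with $k=o(M)$ and all vanishing error probabilities. Corollary 1 gives the resulting rate–reliability region.
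2. In [1] and [8], only the smallest noise level matters. Here the reliability at low rates tends to $\max_\alpha \alpha\,C_1(p(\alpha))$, where $p(\alpha)$ is the noise of a query of relative size $\alpha$.
3. In [1], connected queries cost nothing asymptotically. Theorem 2 shows that with many targets they cannot give a positive error exponent.
4. Theorem 3 gives the zero-rate reliability for each fixed $k$.

Several tools come from earlier work:

- Restarting after a failed validation is from [4], and splitting the converse at a posterior threshold is from [5].
- Isolating targets in cells and coding within each cell is from [13], [15].
- Repairing an approximate estimate, and comparing with an instance that lacks one target, are from [12].
- Our majority subroutine is a variant of the decoder in [16], and the change-of-measure method goes back to [17].

The new ingredients are the patrol constraint (4d) below and a strategy that meets it together with the other three constraints.

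### C. Notations

Logarithms are natural unless stated otherwise, $h$ is the binary entropy, and $[M]=\{1,\dots,M\}$. We write $C_1(p)=(1-2p)\log\frac{1-p}{p}$ for the Kullback–Leibler divergence between $\mathrm{Bern}(p)$ and $\mathrm{Bern}(1-p)$. The total mass of a measure $\mu$ is $|\mu|$. A partition is *balanced* if its part sizes differ by at most one. "With high probability" (w.h.p.) means with probability tending to one.

## II. Problem Setup

The target set $\Theta$ is uniform among the $k$-subsets of $[M]$, and $k$ is known. At time $t$ the agent queries a set $S_t\subseteq[M]$ of relative size $\alpha_t=|S_t|/M$ and observes

$$Y_t=X_t\oplus Z_t,\qquad X_t=\mathbf 1\{S_t\cap\Theta\ne\emptyset\}.\tag{1}$$

Given $\Theta$, the past and $S_t$, the noise $Z_t$ is $\mathrm{Bern}(p(\alpha_t))$. The profile $p:[0,1]\to(0,\tfrac12]$ is fixed, continuous and non-decreasing, with $p_0:=p(0)<\tfrac12$.

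A strategy chooses its queries, a stopping time $\tau$ and an estimate $\hat\Theta$ causally. It may use a random seed independent of $\Theta$. Let $\mathcal F_t$ be the $\sigma$-field generated by the seed and $Y_1,\dots,Y_t$. We evaluate strategies by two criteria.

**i) Query time complexity.** Let $T^*(M,k,\epsilon)$ be the infimum of $\mathbb E[\tau]$ over strategies with $\mathbb P(\hat\Theta\ne\Theta)\le\epsilon$. Put

$$L=\log\binom Mk,\qquad K=k\log M,\qquad \ell=\log\frac1\epsilon .\tag{2}$$

**Definition 1.** For a sequence $k=k(M)$, a pair $(R,E)$ is *achievable* if there are strategies with $\epsilon\to0$, $\liminf L/\mathbb E[\tau]\ge R$ and $\liminf \ell/\mathbb E[\tau]\ge E$. The *reliability function* $E(R)$ is the supremum of such $E$.

**ii) Query geometry.** A strategy is *$d$-connected* if each of its queries is a union of at most $d$ intervals. The connected geometry of [1] is the case $d=1$.

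We use the following functions of the profile:

$$\begin{aligned}
c(\alpha)&=C_1(p(\alpha)),\qquad c_0=c(0),\qquad G=\max_{0\le\alpha\le1}\alpha\,c(\alpha),\\
I(\alpha,q)&=h\big(p(\alpha)+q(1-2p(\alpha))\big)-h(p(\alpha)).
\end{aligned}\tag{3}$$

Thus $I(\alpha,q)$ is the information in a query of size $\alpha$ that hits a target with probability $q$. By continuity, $G>0$. Let $\alpha^*$ attain $G$.

## III. Proposed Search Strategy and Main Results

**Table I. Reliability in the low-rate limit**

| Targets | Queries | Reliability | Source |
|---|---|---|---|
| $k=1$ | arbitrary or connected | $c_0$ | [1], [8] |
| fixed $k$ | arbitrary | $\max\{c_0/k,\,G\}$ | Theorem 3 |
| $k\to\infty$ | arbitrary | $G$ | Corollary 1 |
| $k\to\infty$ | $o(k)$ intervals | $0$ | Theorem 2 |

### A. The Optimal Search Time

A *plan* is a pair of finite nonnegative measures, $\mu$ on pairs $(\alpha,q)\in[0,1]^2$ and $\nu$ on sizes $\alpha\in[0,1]$. They count the queries used for search and for validation, respectively. Let $V(L,K,\ell)$ be the minimum of $|\mu|+|\nu|$ subject to

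$$\int I(\alpha,q)\,d\mu\ \ge\ L,\tag{4a}$$

$$\int q\,c(\alpha)\,d\mu\ \ge\ K,\tag{4b}$$

$$\int c(\alpha)\,d\nu\ \ge\ \ell,\tag{4c}$$

$$\int \alpha(1-q)\,c(\alpha)\,d\mu+\int\alpha\,c(\alpha)\,d\nu\ \ge\ \ell.\tag{4d}$$

**Theorem 1.** *Along every sequence with $k\to\infty$, $k/M\to0$ and $\epsilon\to0$,*

$$T^*(M,k,\epsilon)=(1+o(1))\,V(L,K,\ell).$$

*Proof.* See Appendices A-B and A-C. ∎

*Remark 1.* Each constraint has a separate role:

- (4a) supplies enough information to name the targets.
- (4b) distinguishes each target from a bin that looks occupied by chance.
- (4c) excludes the rivals that remain when a tentative decision is reached.
- (4d) excludes a missed target at a typical location.

Only (4d) draws on both phases. It is also the only reason to use large queries.

### B. Search with Patrols

We call the proposed strategy *patrolSearch*. Put $n=K+\ell$. The parameters are:

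- finitely many search modes $(\alpha_s,\beta_s,q_s,\mu_s)$ and validation modes $(\alpha_v,\beta_v,\nu_v)$;
- an integer $J$ such that every mode has $0\le\beta<\alpha$ with $\beta J$ an integer;
- constants $\gamma,\xi>0$ and $\bar p\in(p_0,\tfrac12)$.

Set

$$m=\lceil\gamma k\rceil,\qquad w=\big\lfloor\min\{M/k,(\log M)^{1/4}\}\big\rfloor,\qquad r=\Big\lceil\frac{16\log M}{(1-2\bar p)^2}\Big\rceil .$$

The strategy uses three devices.

**Equalized noise.** The agent can raise a crossover probability to any value up to $\frac12$ by randomly flipping its own observation. Queries in a mode will have relative size at most that mode's $\alpha$, and their crossover probability is raised to exactly $p(\alpha)$. All other queries will have relative size $o(1)$, and theirs is raised to $\bar p$. With $p_t$ and $Y_t$ denoting the resulting crossover probability and observation, put

$$\lambda_t=(1-2Y_t)\log\frac{1-p_t}{p_t}.$$

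**Patrols.** Split $[M]$ into $J$ balanced intervals, called *sectors*. Within a block of queries in one mode, the $t$-th query *patrols* sectors $t+1,\dots,t+\beta J$ modulo $J$. Its *patrol set* is the union of these sectors, minus the set $U$ defined in Step 2 below.

**Sweeps.** The procedure $\mathrm{Sweep}(B,m)$ makes $r$ independent passes. Each pass draws a uniformly random balanced partition of $[M]$ into $4m$ groups and queries the intersection of each group with $B$. The output consists of the bins of $B$ whose group reads $1$ in more than half of the passes.

> **Algorithm 1: one round of patrolSearch.** Rounds are repeated with fresh randomness until one accepts.
>
> **1. Coarse search.** Draw a uniformly random balanced partition of $[M]$ into $kw$ cells. Query each cell $w$ times. Keep the cells with a majority of ones, or the first $k$ of them if there are more.
>
> **2. Enclosure.** Run $\mathrm{Sweep}(\cdot,m)$ on the complement of the kept cells. Reject if it returns more than $m$ bins. Let $U$ be the union of its output and the kept cells.
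>
> **3. Fine search with patrols.** For each kept cell and each search mode $s$, make $\lceil\mu_s n/k\rceil$ queries. Each query consists of its patrol set and a random subset of the cell, which contains each bin independently with probability $q_s$.
>
> For a bin $j$ of the cell, put $x_t=\mathbf 1\{j\in S_t\}$. Say that $j$ *passes* if, summing over the cell's queries,
>
> $$\sum_t\log\frac{W_t(Y_t\mid x_t)}{Q_t(Y_t)}\ge\frac{L+\xi n}{k}\quad\text{and}\quad-\sum_t x_t\lambda_t\ge\frac{K+\xi n}{k}.\tag{5}$$
>
> Here $W_t$ is the binary symmetric channel with crossover probability $p_t$, and $Q_t$ is its output law for a $\mathrm{Bern}(q_s)$ input. If exactly one bin passes, it is the cell's *candidate*.
>
> **4. Repair.** Run $\mathrm{Sweep}(\cdot,m)$ on the complement of the set of candidates, with output $A$. Reject if $|A|>m$. For each candidate whose cell meets $A$, query it alone $r$ times and discard it unless a majority of answers are ones. Let $\hat\Theta$ consist of $A$ and the remaining candidates. Reject unless $|\hat\Theta|=k$ and $\hat\Theta\subseteq U$.
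>
> **5. Validation.** For each validation mode $v$, make $\lceil\nu_v n\rceil$ queries. Each is the union of $U\setminus\hat\Theta$, its patrol set, and $B_t\setminus U$. Here $B_t$ is a fresh uniformly random subset of $[M]$ of size $\lceil k^{-1/4}M\rceil$.
>
> **6. Decision.** Let $\Lambda_0$ be the sum of $\lambda_t$ over Step 5. For each sector $b\in[J]$, let $\Lambda_b$ be the sum of $\lambda_t$ over the queries of Steps 3 and 5 that patrol $b$ and miss $\hat\Theta$. Accept $\hat\Theta$ if $\Lambda_b\ge\ell+\xi n$ for all $b=0,1,\dots,J$. Otherwise reject.

*Remark 2.* A round consists of six non-adaptive batches, and w.h.p. one round suffices. The guarantees hold for every fixed target set. Under the uniform prior, a deterministic strategy attains the same asymptotic time (Appendix A-C).

### C. Asymptotic Results

**Corollary 1.** *Let $k\to\infty$ with $\log k/\log M\to\kappa\in[0,1)$. A pair $R,E>0$ is achievable if and only if*

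$$V\Big(R,\frac{R}{1-\kappa},E\Big)\le1.\tag{6}$$

*Put $\bar C=\max_q\min\{I(0,q),(1-\kappa)q\,c_0\}$. For $0<R<\bar C$,*

$$G\Big(1-\frac R{\bar C}\Big)\ \le\ E(R)\ \le\ \min\Big\{G,\ c_0\Big(1-\frac R{\bar C}\Big)\Big\}.\tag{7}$$

*In particular, $E(0^+)=G$. For constant noise, $E(R)=c_0(1-R/\bar C)$. If $p(\alpha)>p_0$ for all $\alpha>0$, then $E(R)<c_0(1-R/\bar C)$ for every $0<R<\bar C$.*

**Theorem 2.** *Let $1\le d\le k\le M/2$ and $\epsilon<\frac12$. Every $d$-connected strategy with error probability at most $\epsilon$ satisfies*

$$(1-2\epsilon)\log\frac1{2\epsilon}-\log2\ \le\ \frac{2c_0d}{k}\Big(4\log\frac kd+9\Big)\,\mathbb E[\tau].$$

*Hence its reliability is zero when $d=o(k)$.*

**Theorem 3.** *Let $k$ be fixed, $M\to\infty$ and $\ell/\log M\to\infty$. Then*

$$T^*(M,k,\epsilon)=(1+o(1))\,\frac{\ell}{\max\{c_0/k,\ G\}}.$$

*Proofs.* See Appendices A-D, A-E and A-F. ∎

*Remark 3.* We have $G=c_0$ only when $p$ is constant. So for every non-constant profile, the single-target exponent $c_0$ is already lost at $k=2$. Theorem 2 applies even to constant noise. No extension of the connected strategies of [1] can have positive reliability as $k\to\infty$ while keeping its queries connected.

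## IV. Numerical Example

Take the profile used in [1], capped at one half: $p(\alpha)=\min\{0.1+0.5\alpha,\,0.5\}$. Let $\kappa=0$, and measure information in bits. Then

$$\bar C\approx0.531,\qquad c_0\approx2.536,\qquad G\approx0.245,\qquad\alpha^*\approx0.24 .$$

At low rates, the reliability for many targets is therefore about one tenth of that for a single target.

Now spend $80\%$ of the time searching with $(\alpha,q)=(0.12,0.35)$ and $20\%$ validating with $\alpha=0.24$. The left sides of (4a)–(4d) are approximately $0.268$, $0.455$, $0.205$ and $0.151$. Hence $(R,E)=(0.268,0.150)$ is achievable.

A plan that searches only at $\alpha=0$ obtains at most $G(1-R/\bar C)\approx0.122$ at this rate. In this example, the agent must deliberately accept noisier search queries in order to be optimal.

## V. Conclusion

For a growing, sublinear number of targets, the optimal search time is the value of the program (4). Two conclusions of the single-target theory fail in this regime. Small queries are not always best, and connected queries are not sufficient.

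The full trade-off for fixed $k\ge2$ at positive rates is not determined here. Also, patrolSearch decodes each cell exhaustively, so it does not have the logarithmic computational cost of the single-target strategies in [1].

## Appendix A. Proof of the Theorems

### A. Overview of the Proof

For the converse, we split an arbitrary strategy at the first time its posterior concentrates. The expected query counts before and after that time form a plan, which nearly satisfies (4).

For achievability, the difficulty is that $\hat\Theta$ is computed from the same observations that supply part of the patrol evidence. A union bound over all estimates would cost a factor $e^L$. We avoid it by separating two kinds of error. If many targets escape $U$, the sparse random sets $B_t$ detect them. If few escape, only $e^{o(n)}$ estimates can avoid detection by the queries on $U\setminus\hat\Theta$.

Lemmas 1–3 are proved in Appendix B.

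### B. Proof of Theorem 1: Converse

Take a strategy with error probability at most $\epsilon$ and $\mathbb E[\tau]<\infty$. Fix $\eta\in(0,\frac14)$.

Let $\sigma$ be the smaller of $\tau$ and the first time some $k$-set has posterior probability at least $1-\eta$. Let $\mathcal H$ be the event that this threshold is reached by time $\tau$. Let $\tilde\Theta$ be the maximum a posteriori estimate at time $\sigma$.

Outside $\mathcal H$ we have $\sigma=\tau$, and every estimate has conditional error probability greater than $\eta$. There, $\tilde\Theta$ is also at least as good as $\hat\Theta$. Hence

$$\mathbb P(\mathcal H^c)\le\epsilon/\eta,\qquad\mathbb P(\tilde\Theta\ne\Theta)\le\eta+\epsilon.\tag{8}$$

Put $q_t=\mathbb P(X_t=1\mid\mathcal F_{t-1})$, and define

$$\mu(\cdot)=\mathbb E\sum_{t\le\sigma}\mathbf 1\{(\alpha_t,q_t)\in\cdot\},\qquad\nu(\cdot)=\mathbb E\sum_{\sigma<t\le\tau}\mathbf 1\{\alpha_t\in\cdot\}.$$

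Then $|\mu|+|\nu|=\mathbb E[\tau]$.

**Constraint (4a).** Query $t$ lowers the posterior entropy by $I(\alpha_t,q_t)$ in conditional expectation. Optional stopping, Fano's inequality and (8) give

$$\int I\,d\mu\ge(1-\eta-\epsilon)L-\log2.\tag{9}$$

**Constraint (4b).** Let $i$ be uniform in $\Theta$. Apply Lemma 1 at time $\sigma$ with $F=\Theta$, $F'=\Theta\setminus\{i\}$ and $\mathcal A=\{\tilde\Theta=F\}$. The rules defining the queries, $\sigma$ and $\tilde\Theta$ are unchanged when the targets are $F'$.

Under $\mathbb P'$, given $F'$ and the transcript, $i$ is uniform over $M-k+1$ bins. So $\mathbb P'(\mathcal A)\le1/(M-k+1)$.

A query distinguishes $F$ from $F'$ only if $S_t\cap\Theta=\{i\}$. Under $\mathbb P$, this has probability at most $q_t/k$ given $\mathcal F_{t-1}$. Therefore

$$\int q\,c\,d\mu\ge k\big[(1-\eta-\epsilon)\log(M-k+1)-\log2\big].\tag{10}$$

**Constraint (4c).** We follow [5]. On $\mathcal H$, the sets other than $\tilde\Theta$ had total posterior mass greater than $\eta$ at time $\sigma-1$. Every likelihood lies in $[p_0,1]$, so this mass is at least $\eta p_0$ at time $\sigma$.

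By (8) and Markov's inequality, with probability at least $1-\eta-\epsilon/\eta$ the event $\mathcal H$ occurs and $\mathbb P(\hat\Theta\ne\Theta\mid\mathcal F_\sigma)\le\epsilon/\eta$. Conditionally on such a history,

$$\mathbb P(\hat\Theta=\tilde\Theta\mid\Theta=\tilde\Theta)\ge1-\frac{2\epsilon}{\eta},\qquad\mathbb P(\hat\Theta=\tilde\Theta\mid\Theta\ne\tilde\Theta)\le\frac{\epsilon}{\eta^2p_0}.$$

Apply Lemma 1 to the continuation of the strategy. Take $F=\tilde\Theta$, and draw $F'$ from the posterior conditioned on being different from $\tilde\Theta$. Since $\Theta=\tilde\Theta$ has conditional probability at least $1-\eta$, for small $\epsilon$ we obtain

$$\int c\,d\nu\ge(1-\eta)\Big(1-\eta-\frac\epsilon\eta\Big)\Big[\Big(1-\frac{2\epsilon}\eta\Big)\big(\ell+\log(\eta^2p_0)\big)-\log2\Big].\tag{11}$$

**Constraint (4d).** Let $i$ be uniform in $\Theta$ and, independently, let $j$ be uniform outside $\Theta$. Put $F=\Theta$ and $F'=(\Theta\setminus\{i\})\cup\{j\}$.

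The set $F'$ is uniform among $k$-sets and differs from $F$. So the event $\mathcal A=\{\hat\Theta=F\}$ has $\mathbb P(\mathcal A)\ge1-\epsilon$ and $\mathbb P'(\mathcal A)\le\epsilon$.

A query with $X_t=0$ distinguishes the two sets only if it contains $j$. A query with $X_t=1$ does so only if $S_t\cap\Theta=\{i\}$. Lemma 1 gives

$$\mathbb E\sum_{t\le\tau}c(\alpha_t)\Big[\frac{M\alpha_t}{M-k}(1-X_t)+\frac{X_t}{k}\Big]\ge(1-\epsilon)\ell-\log2.\tag{12}$$

For $t\le\sigma$, replace $1-X_t$ by its conditional mean $1-q_t$. For $t>\sigma$, bound it by one. This yields

$$\int\alpha(1-q)c\,d\mu+\int\alpha c\,d\nu+\frac{c_0}{k}\mathbb E[\tau]\ge\Big(1-\frac kM\Big)\big[(1-\epsilon)\ell-\log2\big].\tag{13}$$

**Conclusion.** Add to $\nu$ an atom at $\alpha^*$ of mass $c_0\mathbb E[\tau]/(kG)$. By (9), (10), (11) and (13), the resulting plan eventually satisfies (4) with all right sides multiplied by $1-3\eta$. Hence

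$$\Big(1+\frac{c_0}{kG}\Big)\mathbb E[\tau]\ge(1-3\eta)V(L,K,\ell).$$

Since $k\to\infty$ and $\eta$ is arbitrary, the converse follows. ∎

### C. Proof of Theorem 1: Achievability

**Choice of parameters.** Since $L\le K\le n$ and $\ell\le n$, it suffices to treat subsequences on which

$$(L,K,\ell)/n\to(L_0,K_0,\ell_0).$$

By Lemma 2, $V(L,K,\ell)/n\to V_0:=V(L_0,K_0,\ell_0)\ge1/c_0$.

Fix $\eta>0$. Lemma 2 gives a finitely supported plan of mass at most $V_0+\eta$ that has all sizes positive and satisfies (4) strictly for $(L_0,K_0,\ell_0)$. Its atoms and their masses define the modes.

Choose $J$ large and each $\beta$ slightly below its $\alpha$. Write $c_s=c(\alpha_s)$ and $c_v=c(\alpha_v)$. For some fixed $\xi>0$, we eventually have

$$\begin{gathered}
\sum_s\mu_sI(\alpha_s,q_s)\ge\frac Ln+2\xi,\qquad\sum_s\mu_sq_sc_s\ge\frac Kn+2\xi,\qquad\sum_v\nu_vc_v\ge\frac\ell n+2\xi,\\
\sum_s\mu_s\beta_s(1-q_s)c_s+\sum_v\nu_v\beta_vc_v\ge\frac\ell n+2\xi.
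\end{gathered}\tag{14}$$

Note that $w$, $m$ and $n/k$ all tend to infinity. We always have $|U|\le M/w+k+m=o(M)$. So a query in a mode has relative size at most $\beta+o(1)\le\alpha$, and every other query has relative size $o(1)$. Noise equalization is therefore possible.

Step 1 uses $kw^2=o(n)$ queries. Steps 2 and 4 use at most $9mr=O(\gamma n)$. A round thus has length at most

$$\big(V_0+\eta+O(\gamma)+o(1)\big)n,\tag{15}$$

where the constant in $O(\gamma)$ depends only on $\bar p$.

For a query in a mode of size $\alpha$, direct calculation gives

$$\begin{gathered}
\mathbb E[\lambda_t\mid X_t=0]=c(\alpha)=-\mathbb E[\lambda_t\mid X_t=1],\\
\mathbb E[e^{\lambda_t}\mid X_t=1]=\mathbb E[e^{-\lambda_t}\mid X_t=0]=1,\qquad e^{|\lambda_t|}\le1/p_0.
\end{gathered}\tag{16}$$

These relations also hold conditionally on the past. From now on, fix an arbitrary target set $\Theta$. All estimates are uniform in $\Theta$.

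**A round accepts the correct set w.h.p.**

*Steps 1 and 2.* A given target shares its cell with another target with probability at most $1/w$. By Hoeffding's inequality, the expected number of misjudged cells is at most $kw\,e^{-w(1-2\bar p)^2/2}=o(k)$. At most $k$ cells are occupied, so the cap of $k$ drops no more cells than were misjudged.

Thus w.h.p. $k-o(k)$ kept cells contain exactly one target. Call these cells *simple*. Fewer than $m$ targets then lie outside the kept cells, so Lemma 3 gives $\Theta\subseteq U$ w.h.p. We condition on these events, under which the patrol sets contain no target.

*Step 3.* In a simple cell, the two sums in (5) for the true bin have $O(n/k)$ independent bounded terms. By (14) and (16), their means exceed the thresholds by at least $\xi n/k$. So the true bin passes w.h.p.

For any other bin of that cell, $(x_t)$ is independent of the observations. The exponential of its first sum therefore has mean one. The cell has at most $M/k\le e^{L/k}$ bins, so some other bin passes with probability at most $e^{-\xi n/k}$. By Markov's inequality, w.h.p. all but $o(k)$ targets become candidates.

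For a bin in an empty kept cell, the exponential of the second sum has mean one by (16). The probability that any such bin passes is at most

$$M\,e^{-(K+\xi n)/k}=e^{-\xi n/k}\to0.$$

*Step 4.* By Lemma 3, w.h.p. $A$ is exactly the set of targets that are not candidates. A false candidate lies in an occupied cell and is that cell's only candidate. Its cell therefore meets $A$, and it is retested. Each of the at most $m$ retests errs with probability at most $M^{-2}$. Hence $\hat\Theta=\Theta$ w.h.p.

*Steps 5 and 6.* Consider the statistics obtained by running these steps with $\Theta$ in place of $\hat\Theta$. They can be coupled to agree with the actual statistics whenever $\hat\Theta=\Theta$. Each is a sum of $O(n)$ independent bounded terms.

Every sector is patrolled in a fraction $\beta+o(1)$ of each block. A query of mode $s$ on a simple cell misses $\Theta$ with probability $1-q_s$, and the other cells contribute $o(n)$ in total. By (14), each of the $J+1$ statistics has mean at least $\ell+2\xi n-o(n)$. Chebyshev's inequality shows that the round accepts w.h.p.

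**A round rarely accepts a wrong set.**

Condition on any outcome of Steps 1 and 2, and on the random query sets of Step 3. Put $O=\Theta\setminus U$. If a set $\hat\Theta\ne\Theta$ is accepted, then $|\hat\Theta|=k$, so one of the following three cases occurs.

*Case 1: $\Theta\cap U\not\subseteq\hat\Theta$.* This event is determined before Step 5. On it, every validation query contains a target. By (16), $e^{\Lambda_0}$ has conditional mean one, and acceptance has probability at most $e^{-\ell-\xi n}$.

*Case 2: $|O|\ge\sqrt k$.* Each $B_t$ misses $O$ with probability at most

$$(1-k^{-1/4})^{\sqrt k}\le e^{-k^{1/4}},$$

independently of the earlier queries and observations. By (16), given the history before Step 5,

$$\mathbb E[e^{\Lambda_0}]\le\big(1+e^{-k^{1/4}}/p_0\big)^{O(n)}=e^{o(n)}.$$

Acceptance has probability at most $e^{-\ell-\xi n+o(n)}$.

*Case 3: $1\le|O|<\sqrt k$ and $\Theta\cap U\subseteq\hat\Theta$.* Let $\mathcal C$ be the family of $k$-sets containing $\Theta\cap U$. This family is fixed by our conditioning, and

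$$|\mathcal C|\le M^{\sqrt k}=e^{K/\sqrt k}=e^{o(n)}.$$

Fix a sector $b$ that meets $O$. For $F\in\mathcal C$, let $\Lambda_b(F)$ be the sum of $\lambda_t$ over:

- the queries of Step 3 that patrol $b$ and miss $F$;
- the queries of Step 5 that patrol $b$, if that step is reached.

Each of these queries contains a target, and its inclusion is decided before its observation is seen. So $\mathbb E[e^{\Lambda_b(F)}]=1$ for every fixed $F$.

Validation queries always miss $\hat\Theta$, because $\hat\Theta\subseteq U$. Hence $\Lambda_b=\Lambda_b(\hat\Theta)$. A union bound over $\mathcal C$ bounds the probability of acceptance in this case by $e^{-\ell-\xi n+o(n)}$.

**Conclusion.** Given $\Theta$, the rounds are independent and identically distributed, and each accepts with probability $1-o(1)$. The overall error probability is at most $\epsilon\,e^{-\xi n+o(n)}\le\epsilon$, and $\mathbb E[\tau]$ obeys the bound (15). Letting $\eta,\gamma\to0$ proves the theorem. ∎

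To justify Remark 2, apply Markov's inequality over the seed. With probability at least $\eta/(1+\eta)$, the conditional mean time is at most $(1+\eta)\mathbb E[\tau]$. With probability $1-o(1)$, the conditional error probability is at most $\epsilon$. Some seed has both properties.

### D. Proof of Corollary 1

Here $K/L\to1/(1-\kappa)$. For necessity of (6), divide the converse of Theorem 1 by $\mathbb E[\tau]$ and use Lemma 2. For sufficiency, apply Theorem 1 with $\ell=EL/R$.

The least mass of a measure $\mu$ satisfying (4a) and (4b) with right sides $R$ and $R/(1-\kappa)$ is $R/\bar C$. Indeed, moving all mass to $\alpha=0$ cannot decrease either integral. Replacing $q$ by its mean cannot decrease them either, because $I(0,q)$ is concave.

Putting the remaining mass $1-R/\bar C$ into $\nu$ at $\alpha^*$ gives the lower bound in (7). The two upper bounds follow from (4d) and (4c). For constant noise, $G=c_0$ and the bounds coincide.

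Finally, suppose that $p(\alpha)>p_0$ for all $\alpha>0$, and that a plan of mass at most one attains $E=c_0(1-R/\bar C)>0$. By (4c), $\nu$ is concentrated at $\alpha=0$ and $\mu$ has the minimal mass $R/\bar C$. By (4d), $\mu$ gives positive mass to $\{\alpha>0,\ q<1\}$.

Mass at $q=0$ can be deleted without affecting (4a) or (4b). Moving mass with $\alpha>0$ and $0<q<1$ to $\alpha=0$ strictly increases both integrals, after which $\mu$ can be scaled down. Either possibility contradicts minimality. Since $V$ is continuous and its minimum is attained, the strict inequality follows. ∎

### E. Proof of Theorem 2

The targets leave $k+1$ gaps of empty bins, of lengths $g_0,\dots,g_k$. These lengths are exchangeable, and $\mathbb P(g_0>x)\le e^{-kx/M}$ for $x\ge0$.

Let $g(\Theta)$ be the sum of the $d$ largest gaps, divided by $M$. For every $x\ge0$,

$$M g(\Theta)\le d\,x+\sum_i(g_i-x)^+.$$

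Taking $x=(M/k)\log(k/d)$ gives

$$\mathbb E[g(\Theta)]\le\bar g:=\frac dk\Big(\log\frac kd+2\Big).$$

Thus the event $\mathcal B=\{g(\Theta)\le2\bar g\}$ has probability at least $\frac12$.

Repeat the derivation of (12) with $\Theta$ conditioned on $\mathcal B$. Both $F$ and $F'$ now have density at most $2$ with respect to the uniform law. The right side of (12) becomes $(1-2\epsilon)\log\frac1{2\epsilon}-\log2$.

On $\mathcal B$, a union of at most $d$ intervals that misses $\Theta$ has relative size at most $2\bar g$. Since $M/(M-k)\le2$, each summand in (12) is at most $c_0(4\bar g+1/k)$. The claim follows from $\mathbb E[\tau\mid\mathcal B]\le2\mathbb E[\tau]$. ∎

### F. Proof of Theorem 3

Inequality (12) holds for every $k<M$. Each summand is at most $\max\{c_0/k,\,GM/(M-k)\}$, which proves the converse.

For achievability, fix $\eta>0$ and a constant $m\ge k$ with $p(1/(2m))\le\bar p$. A round first runs $\mathrm{Sweep}([M],m)$. By Lemma 3, this uses $o(\ell)$ queries and returns $\Theta$ w.h.p. Reject unless the output $\hat\Theta$ has size $k$. Then use one of two validations.

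*Individual validation.* Query each bin of $\hat\Theta$ alone $\lceil(1+2\eta)\ell/c(1/M)\rceil$ times, without adding noise. Accept if $-\sum\lambda_t\ge(1+\eta)\ell$ for every bin. A wrong estimate contains an empty bin, so by (16) it is accepted with probability at most $\epsilon^{1+\eta}$.

*Patrol validation.* Take $U=\hat\Theta$ and a rational $\beta\in(0,\alpha^*)$. Query $\lceil(1+2\eta)\ell/(\beta c(\alpha^*))\rceil$ patrol sets, with noise equalized to $p(\alpha^*)$. Accept if every sector has $\sum\lambda_t\ge(1+\eta)\ell$ over the queries that patrol it. A wrong estimate misses a target in some sector, so it is again accepted with probability at most $\epsilon^{1+\eta}$.

In both cases, the correct estimate is accepted w.h.p. by the law of large numbers. Use the shorter validation and repeat rounds until acceptance. Letting $\eta\to0$ and $\beta\to\alpha^*$ completes the proof. ∎

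## Appendix B. Technical Lemmas

**Lemma 1 (change of measure).** *Let $(F,F')$ be a random pair of subsets of $[M]$, of any cardinalities, independent of the seed. Let $\mathbb P$ and $\mathbb P'$ describe the same strategy run with targets $F$ and $F'$, respectively. Let $\rho$ be a stopping time with $\mathbb E_{\mathbb P}[\rho]<\infty$. Let $\mathcal A\subseteq\{\rho<\infty\}$ be determined by $(F,F')$ and $\mathcal F_\rho$. Then*

$$\mathbb E_{\mathbb P}\sum_{t\le\rho}c(\alpha_t)\,\mathbf 1\{S_t\text{ meets exactly one of }F,F'\}\ \ge\ \mathbb P(\mathcal A)\log\frac1{\mathbb P'(\mathcal A)}-\log2.$$

*Proof.* Given $(F,F')$ and the seed, the log-likelihood ratio has bounded increments. Their conditional means under $\mathbb P$ are the summands on the left. By optional stopping, the left side is the divergence between the two laws of the pair, the seed and the stopped transcript. Data processing bounds it below by the binary divergence between $\mathbb P(\mathcal A)$ and $\mathbb P'(\mathcal A)$. That divergence is at least the right side, since $h\le\log2$. ∎

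**Lemma 2 (the program).** *The minimum defining $V$ is attained. On $[0,\infty)^3$, the function $V$ is finite, non-decreasing, positively homogeneous and Lipschitz, and $V(L,K,\ell)\ge(K+\ell)/c_0$. For every $\eta>0$, some finitely supported plan of mass at most $V+\eta$, with all sizes positive, satisfies (4) strictly.*

*Proof.* A plan with $\mu$ at $(0,\frac12)$ and $\nu$ at $\alpha^*$ makes all four left sides positive, so $V$ is finite. The minimum is attained by weak compactness, since the integrands are continuous on compact sets.

Monotonicity is immediate. Scaling and adding plans give homogeneity and subadditivity, and these properties together imply the Lipschitz bound. Constraints (4b) and (4c) give $|\mu|\ge K/c_0$ and $|\nu|\ge\ell/c_0$.

For the last claim, add a small multiple of the first plan to an optimal plan, making all constraints strict. Then move the mass to nearby points of a fine finite grid with positive sizes. Uniform continuity preserves the strict inequalities. ∎

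**Lemma 3 (sweeps).** *Suppose that $|B\cap\Theta|\le m$ and that the queries of $\mathrm{Sweep}(B,m)$ have crossover probability $\bar p$. Then the procedure uses $4mr$ queries and returns $B\cap\Theta$ with probability at least $1-1/M$.*

*Proof.* In one pass, two given bins share a group with probability at most $1/(4m)$. So an empty bin of $B$ shares a query with a target with probability at most $\frac14$. Its group reads $1$ with probability at most

$$\bar p+\frac{1-2\bar p}{4}=\frac12-\frac{1-2\bar p}{4}.$$

The group of a target in $B$ reads $1$ with probability $1-\bar p$. The passes are independent. By Hoeffding's inequality, each bin is misclassified with probability at most $e^{-r(1-2\bar p)^2/8}\le M^{-2}$. A union bound over the bins finishes the proof. ∎
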